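\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\HH}{\mathcal H}
\newcommand{\BHH}{\overline{\mathcal H}}
\newcommand{\calP}{\mathcal P}
\newcommand{\BPP}{\overline{\mathcal P}}
\newcommand{\OO}{\mathcal O}
\newcommand{\calL}{\mathcal L}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbE}{\mathbb E}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\wt}{\widetilde}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\codim}{\operatorname{codim}}

\title[Abelian differentials and planar singularities]{Degenerations of Abelian Differentials to Curves with Planar Singularities}
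\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which strata of Abelian differentials can degenerate to a given differential with isolated zeros on a reduced curve with arbitrary planar singularities. We show that every way of splitting the zeros occurs, with one exception: a totally separating ordinary multiple point may fail to be the limit of a single zero. In the exceptional case smoothing is impossible for a node, and for three or more branches it fails in general but succeeds in special cases. We also determine the limits of holomorphic and meromorphic canonical divisors, with distinct smooth marked points, on planar curves with two components. An example shows that planarity cannot be weakened to local complete intersection.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

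Let $\mu=(m_1,\ldots,m_n)$ be a partition of $2g-2$, where $g\geq 2$. The \emph{stratum} $\HH(\mu)$ consists of the Abelian differentials on smooth curves of genus $g$ whose zeros have orders $m_1,\ldots,m_n$. Degenerations of these differentials to nodal curves are well understood. Chen (\cite{Chen}) and Gendron (\cite{Gendron}) found smoothing criteria, and Farkas and Pandharipande (\cite{FP}) constructed a proper space of twisted canonical divisors. Bainbridge, Chen, Gendron, Grushevsky, and M\"oller (\cite{BCGGM}) then characterized all stable limits by the existence of a twisted differential satisfying a global residue condition.

Worse singularities appear as soon as the curves move in a linear system on a surface, or in the deformation space of a singularity. Battistella and Bozlee (\cite{BB}) and Chen and Yu (\cite{ChenYu}) have constructed Gorenstein singularities out of differentials. Here we start from a singular curve with a differential, and ask into which strata it can be smoothed. Stable reduction does not reduce this question to \cite{BCGGM}, because one would need to know which twisted differentials contract to the given singularity and the given differential.

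By a curve we mean a reduced, connected, complex projective curve. It is \emph{planar} if each of its singularities embeds in a smooth surface. Let $C$ be a planar curve of arithmetic genus $g$ with dualizing line bundle $K_C$. Let $\omega\in H^0(C,K_C)$ have \emph{isolated zeros}, i.e. it does not vanish on any irreducible component. Denote by $N_p$ the length of its zero scheme at $p$, so that $\sum_p N_p=2g-2$.

A \emph{distribution} of $\mu$ is a division of its entries into partitions $\mu_p$ of the numbers $N_p$. It is \emph{realized} if $(C,\omega)$ is the limit of a one-parameter family in $\HH(\mu)$ in which the zeros tending to $p$ have orders $\mu_p$, for every $p$. Any degeneration to $(C,\omega)$ induces a distribution. We write $(C,\omega)\in\BHH(\mu)$ if some distribution of $\mu$ is realized. For stable $C$ this is the usual closure in the Hodge bundle.

Suppose for instance that $C$ is stable. A node at which $\omega$ has simple poles has $N_p=0$. A node on whose branches $\omega$ vanishes to orders $b',b''\geq 0$ has $N_p=b'+b''+2$. In this language \cite[Theorem 1.1]{Chen} realizes one distribution, which assigns $(b'+1,b''+1)$ to each node of the second kind and keeps the smooth zeros unchanged.

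In general only one type of point needs attention. An \emph{ordinary $r$-fold point} consists of $r\geq 2$ smooth branches with distinct tangents. We call such a point $p$ a \emph{star} of $(C,\omega)$ if $C\setminus p$ has $r$ connected components and $\omega$ is holomorphic on each of the $r$ branches. By the residue theorem, the stars with $r=2$ are exactly the separating nodes.

\begin{theorem}
\label{thm:main}
Let $C$ be a planar curve and let $\omega\in H^0(C,K_C)$ have isolated zeros. Every distribution that assigns at least two entries to each star is realized.
\end{theorem}

The condition at the stars is the best one that can be expressed by discrete data.

\begin{theorem}
\label{thm:star}
In the above setting, consider a distribution that assigns a single entry to a star $p$ with $r$ branches.
\begin{enumerate}
\item[(i)] If $r=2$, it is not realized.
\item[(ii)] If $r\geq 3$, there are arbitrarily small deformations of $(C,\omega)$ for which it is not realized. They keep $p$ a star with the same vanishing orders on its branches, and do not change the germs at the other zeros and singular points.
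\item[(iii)] For every $r\geq 3$ there are examples in which it is realized.
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{cor:main}
Suppose that $(C,\omega)$ has no star with three or more branches. This holds, for example, if $C$ is nodal or has at most two irreducible components. Then $(C,\omega)\in\BHH(\mu)$ if and only if $\mu$ has a distribution that assigns at least two entries to each separating node.
\end{corollary}

For nodal curves these statements can also be deduced from \cite{BCGGM} and the results of Gendron and Tahar on residues in genus zero (\cite{GT}). The new content is that they hold for all planar singularities. Theorem~\ref{thm:main} is false for irreducible complete intersection curves in $\mathbb P^3$ (see Proposition~\ref{prop:space}).

Next we mark the zeros, and allow poles. Let $\mu=(m_1,\ldots,m_n)$ be any integers with sum $2g-2$, where now $g\geq 0$. Let $\calP(\mu)$ be the space of smooth pointed curves on which $\sum m_jz_j$ is a canonical divisor, and write $(C,z_1,\ldots,z_n)\in\BPP(\mu)$ for limits of such curves. The criteria of \cite[Theorems 1.2 and 1.3]{Chen} concern two smooth components meeting at one node. We allow any singularities and any intersection.

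Let $C=C_1\cup C_2$ be a planar curve with two irreducible components, and let $z_1,\ldots,z_n$ be distinct smooth points with $K_C(\sum z_j)$ ample. The scheme $W=C_1\cap C_2$ is a Cartier divisor on both components. Put $D_i=\sum_{z_j\in C_i}m_jz_j$.

\begin{theorem}
\label{thm:pointed}
In the above setting, $(C,z_1,\ldots,z_n)\in\BPP(\mu)$ if and only if one of the following holds.
\begin{enumerate}
\item[(a)] $D_1+D_2\sim K_C$.
\item[(b)] After possibly interchanging the components, there are effective Cartier divisors $A_i\geq 0$ on $C_i$, supported in $W$ and of equal length at every point of $W$, such that
$$D_1+A_1\sim K_{C_1},\qquad D_2-A_2-2W\sim K_{C_2}.$$
Moreover, if $D_1\geq 0$, then the differential on $C_2$ with divisor $D_2-A_2-2W$ has total residue zero at the points over $W$.
\end{enumerate}
\end{theorem}

The residue condition is automatic if no $m_j$ is negative. We do not treat pointed curves with more than two components, nor the extension of Theorem~\ref{thm:main} to differentials that vanish on a component.

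Section~\ref{sec:prelim} collects the tools we need. In Section~\ref{sec:hodge} a dimension count, based on the Hilbert scheme of points in the plane, shows that all obstructions are located at the stars. The count fails there, and in Section~\ref{sec:stars} we smooth a star by means of an arrangement of lines and a conic. This proves Theorems~\ref{thm:main} and~\ref{thm:star}. Theorem~\ref{thm:pointed} is proved in Section~\ref{sec:canonical}, and Section~\ref{sec:space} contains the non-planar example.

\section{Preliminaries}
\label{sec:prelim}

We refer to \cite{GLS} for the standard facts on curve singularities and their deformations used below.

\subsection{Differentials on plane curve germs}
\label{subsec:germs}

Represent a plane curve germ $(C,p)$ by an equation $F(x,y)=0$ in a small bidisk $\Delta_p$. We choose the line $x=0$ transverse to all branches, and the curve finite over the $x$-disk and unramified away from $p$. The form $dx/F_y=-dy/F_x$ generates the dualizing sheaf. Thus $\omega=f\,dx/F_y$, and the zero scheme of $\omega$ is $\{F=f=0\}$.

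Let $\OO$ be the local ring, $\wt\OO$ its normalization, and $\delta=\dim\wt\OO/\OO$. The conductor $\fc$ has colength $\delta$ in $\OO$, and $\omega$ is holomorphic on every branch if and only if $f\in\fc$. The number $N_p$ is $2\delta$ plus the sum of the orders of $\omega$ on the branches.

The preimage of a circle near the boundary of the $x$-disk consists of one \emph{boundary circle} for each branch. These circles, and annuli around them, persist when $(F,f)$ is slightly deformed. The integrals of $f\,dx/F_y$ over them are the \emph{boundary periods}, and their sum is zero. For a partition $\nu$ of $N_p$, a \emph{local smoothing of type $\nu$} is a holomorphic one-parameter deformation $(F_t,f_t)$ such that, for $t\neq0$, the curve $F_t=0$ is smooth and the zeros of $f_t$ on it have orders $\nu$.

\subsection{Gluing local deformations}
\label{subsec:gluing}

Let $\eta$ be a meromorphic differential on the normalization $\wt C$, nonzero on each component. Let $\Sigma\subset C$ be a finite set containing the singular points and the zeros and poles of $\eta$. Suppose that a neighborhood of each $p\in\Sigma$ is deformed over a common reduced analytic germ, together with a differential that near the boundary circles is a holomorphic deformation of $\eta$. We call these local deformations \emph{balanced} if, for every irreducible component of $C$, the periods over the boundary circles on that component add up to zero.

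The next lemma uses the device of modification differentials from \cite{BCGGM}.

\begin{lemma}
\label{lem:glue}
Balanced local deformations are induced by a deformation of $(C,\eta)$ whose differential has no zeros or poles outside the given neighborhoods.
\end{lemma}

\begin{proof}
Let $t$ denote the parameter, and let $\eta_{\beta,t}$ be the given differential on an annulus around the boundary circle $\beta$. By the balancing condition there is a holomorphic family of differentials $\xi_t$ on $\wt C$, with $\xi_0=0$ and with at most simple poles over $\Sigma$, such that $\eta+\xi_t$ and $\eta_{\beta,t}$ have the same period over each $\beta$. For small $t$ the form $\eta+\xi_t$ has no zeros outside small disks around the points over $\Sigma$. On the annulus consider the equation
$$\int_z^{\phi_t(z)}\eta_{\beta,t}=\int_{z_0}^z(\eta+\xi_t-\eta_{\beta,t}).$$
The right side is single valued and vanishes at $t=0$. Since $\eta$ has no zeros on the annulus, the implicit function theorem gives a solution $\phi_t$ close to the identity on a smaller annulus. It satisfies $\phi_t^*\eta_{\beta,t}=\eta+\xi_t$. Use these maps to glue the local deformations to the complement of the disks, equipped with $\eta+\xi_t$.
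\end{proof}

\subsection{The Hodge bundle}
\label{subsec:hodge}

A planar curve $C$ belongs to an algebraic family over a smooth base $B$ that is versal at every point. Let $\bbE\to B$ be the total space of the Hodge bundle. The differentials in $\HH(\mu)$ form a constructible subset of $\bbE$ of codimension $2g-2-n$. Near $(C,\omega)$ this subset is a disjoint union of open and closed pieces, one for each distribution, and their closures are analytic. By curve selection, a distribution is realized if and only if $(C,\omega)$ lies in the closure of its piece.

This has two consequences. First, in a holomorphic family in which the zeros of $\omega$ keep their lengths $N_p$, the members that realize a given distribution form a closed analytic subset. Second, a realized distribution stays realized if its entries are split further, since Lemma~\ref{lem:glue} allows us to split a zero on a smooth curve arbitrarily. In the same way, $\BPP(\mu)$ is closed in families of pointed curves.

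\subsection{Hilbert schemes of points}
\label{subsec:hilbert}

The Hilbert scheme $\Hilb^N(\bbC^2)$ is smooth of dimension $2N$ (\cite{Fogarty}). A subscheme is \emph{curvilinear} if it lies locally on a smooth curve. Brian\c con (\cite{Briancon}) proved that the subschemes supported at a given point form an irreducible variety of dimension $N-1$, in which the curvilinear ones are dense.

For a partition $\nu=(m_1,\ldots,m_k)$ of $N$, let $S_\nu\subset\Hilb^N(\bbC^2)$ be the closed set of subschemes whose cycle has the form $\sum m_iz_i$, where the $z_i$ may coincide.

\begin{lemma}
\label{lem:hilbert}
$S_\nu$ is irreducible of codimension $N-k$.
\end{lemma}

\begin{proof}
The curvilinear members with distinct $z_i$ form an irreducible set of dimension $\sum(m_i+1)=N+k$. Every member of $S_\nu$ is a limit of curvilinear subschemes with the same cycle. In a curvilinear subscheme, coincident points $z_i$ can be moved apart along a smooth curve.
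\end{proof}

\subsection{Twisted differentials}
\label{subsec:twisted}

In Section~\ref{sec:canonical} we use the following case of \cite[Theorem 1.3]{BCGGM}. Take a stable pointed curve with two smooth components $X_1$ and $X_2$. Let $\eta_i$ be a differential on $X_i$ with order $m_j$ at each $z_j\in X_i$, and with no other zeros or poles away from the nodes. Suppose that at every node $\eta_1$ is holomorphic and the two orders add up to $-2$. If $X_1$ contains a marked pole, or if the residues of $\eta_2$ at the nodes add up to zero, then the pointed curve lies in $\BPP(\mu)$.

\section{Degenerations in the Hodge bundle}
\label{sec:hodge}

As in \cite{EH} and \cite{Chen}, we prove smoothability by comparing a lower bound for the dimension of a space of deformations with an upper bound for its singular members. The passage from deformations of a planar curve to $\Hilb^N(\bbC^2)$ also appears in \cite{Shende}.

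Fix $(C,\omega)$ and a distribution $(\mu_p)$. Let $\Sigma$ be the set of singular points and zeros, with local equations $(F_p,f_p)$. Choose $d\geq 5\delta_p+N_p$ for all $p\in\Sigma$. Let $P$ be a small ball in the space of all collections of pairs $(F,f)$ obtained by adding polynomials of degree at most $d$ to the $F_p$ and $f_p$. A point of $P$ determines an open curve $M=\bigsqcup M_p$, where $M_p\subset\Delta_p$, with the differential $f\,dx/F_y$.

The schemes $\{F=f=0\}$ define a holomorphic map $P\to\prod_p\Hilb^{N_p}(\bbC^2)$. Let $S$ be the preimage of $\prod_p S_{\mu_p}$. Since source and target are smooth, Lemma~\ref{lem:hilbert} shows that every irreducible component of $S$ satisfies
\begin{equation}
\label{eq:lower}
\codim_P S\leq 2g-2-n.
\end{equation}

\subsection{Dimension bounds}

At a point of $S$ write the cycle of zeros as $\sum m_iz_i$, in accordance with the distribution. For $q\in M$ let $n_q$ be the number of indices $i$ with $z_i=q$, and let $r_q$ be the number of branches at $q$. The following first-order estimate is modeled on the classical one for equigeneric families (see \cite{DH}).

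\begin{lemma}
\label{lem:codim}
Let $V\subset S$ be a connected locally closed submanifold of $P$. At a general point of $V$ we have
$$\codim_P V\geq 2g-2-n+\sum_q e_q,$$
where $q$ runs over the singular points and zeros on $M$, and the $e_q\geq r_q-1$ are integers. The equality $e_q=r_q-1$ holds only in the following cases:
\begin{enumerate}
\item[(1)] $q$ is smooth and $n_q=1$;
\item[(2)] $q$ is a node and $f(q)\neq0$;
\item[(3)] $q$ is an ordinary multiple point, $n_q=1$, and the differential is holomorphic on every branch at $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
After shrinking $V$, the points $q$ form disjoint holomorphic sections, and the branches through them have parameterizations that vary holomorphically. We may also assume that the orders of $f$ on the branches are constant, that tangent branches stay tangent, and that the projection $(F,f)\mapsto F$ has constant rank on $V$. We bound separately the image and the fibers of this projection.

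Let $q$ be a singular point of multiplicity $k$ with $r$ branches. Let $\fn\subset\wt\OO$ be the ideal of functions vanishing at all points over $q$. Differentiating the parameterizations along $V$ gives $\dot F+F_x\dot x+F_y\dot y=0$ in $\wt\OO$. Modulo $\fn$, the vector $(\dot x,\dot y)$ is the velocity of $q$. Hence
$$\dot F\in\bbC F_x+\bbC F_y+I,\qquad I=F_x\fn+F_y\fn.$$
Since $\fc\cdot dx/F_y=\fc\cdot dy/F_x$ is the module of holomorphic forms on the normalization, the order of $I$ on a branch exceeds that of $\fc$ by the multiplicity of the branch. So $I$ has colength $\delta+k$ in $\OO$, and we get at least $\delta+k-2$ conditions on $\dot F$.

If all branches are smooth, we can write them as graphs over a coordinate $x$ centered at $q$. Then $I=F_y\fn$, and the class in $\fn/\fn^2$ records the variations of the slopes. If two branches are tangent, these variations agree. In that case $I$ can be replaced by a hyperplane containing $I\fn$, which gives one more condition. In all cases we obtain $a_q\geq\delta+r-2$ conditions, with equality only for an ordinary point.

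Now keep $F$ fixed. At a smooth zero $\dot f$ vanishes to order at least $N_q-1$, and we put $e_q=n_q-1$. At a singular point $\dot f$ lies in $\OO\cap f\wt\OO$. This gives $N_q-d_q$ conditions, where
$$d_q=\dim(\OO\cap f\wt\OO)/f\OO\leq\dim f\wt\OO/f\OO=\delta.$$
Here $d_q=\delta$ only if $f\in\fc$, and $d_q=0$ if $f(q)\neq0$. Put $e_q=a_q-d_q+n_q$.

The conditions at different points are independent. Indeed, they depend only on $\dot F$ modulo $I\fn$ and on $\dot f$ modulo $f$. The ideal $I\fn$ has colength $\delta+k+r\leq5\delta$, and the invariants $\delta$ of the points of $M_p$ add up to at most $\delta_p$. Polynomials of degree at most $d$ surject onto the functions on any subscheme of length at most $d$. The total number of conditions is therefore
$$\sum_q(N_q-n_q+e_q)=2g-2-n+\sum_q e_q.$$

If $q$ is singular and $n_q\geq1$, then $e_q\geq(\delta+r-2)-\delta+1=r-1$, and equality gives (3). If $n_q=0$, then $e_q=a_q\geq r-1$, and equality forces an ordinary point with $\delta=1$, which is (2).
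\end{proof}

\begin{corollary}
\label{cor:local}
A plane curve germ with a differential with isolated zeros has local smoothings of every type.
\end{corollary}

\begin{proof}
The bound \eqref{eq:lower} and Lemma~\ref{lem:codim} apply equally to a single germ, with $N_p$ in place of $2g-2$. At a general point of a component of $S$ through the center of $P$ they give $\sum e_q\leq0$. So only case (1) occurs. Take a general arc through the center.
\end{proof}

\subsection{The balancing equations}

To balance local smoothings we multiply the differential by a unit $1+h$, which changes neither the curve nor the zeros. Let $C_1,\ldots,C_c$ be the irreducible components of $C$. For a point of $P$ and a collection $h=(h_p)$ of polynomials, define
$$\Phi(h)=\Big(\sum_{\beta\subset C_v}\int_\beta hf\,\frac{dx}{F_y}\Big)_{v=1,\ldots,c}\in\bbC^c.$$
Link two components of $C$ if they have boundary circles on the same irreducible component of $M$. Let $c'$ be the number of classes of the equivalence relation so generated. Whenever $M$ is glued into a deformation $C'$ of $C$, this is the number of irreducible components of $C'$.

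\begin{lemma}
\label{lem:rank}
After shrinking $P$, there is a finite dimensional space $H$ of collections of polynomials such that $\Phi|_H$ has rank at least $c-c'$ at every point of $P$.
\end{lemma}

\begin{proof}
The vectors $\Phi(h)$ with $\deg h\leq j$ generate an increasing chain of coherent subsheaves of $\OO_P^{c}$. Such a chain is locally stationary. Hence we can choose $H$ so that $\Phi(H)$ is the full image of $\Phi$ at every point.

Let $\lambda\in\bbC^c$ annihilate this image. Regard $\lambda$ as a locally constant function on the boundary annuli of $M_p$, and put $\varphi=\lambda f/F_y$ there. Taking $h_p=x^iy^j$, we see that the traces of the functions $y^j\varphi$ over the $x$-annulus have no negative Laurent terms. So they extend to the $x$-disk. The trace form on meromorphic functions on $M_p$ is nondegenerate, hence $\varphi$ extends meromorphically to $M_p$. Then so does $\lambda$, which is therefore constant on every irreducible component of $M_p$. Such $\lambda$ form a space of dimension $c'$.
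\end{proof}

\subsection{Reduction to the stars}

The \emph{incidence graph} of a curve has a vertex for each irreducible component, a vertex for each singular point, and an edge for each branch. Removing a singular point $q$ leaves $r_q$ connected components if and only if $q$ lies on no cycle of this graph.

\begin{proposition}
\label{prop:nostar}
If $(C,\omega)$ has no star, then for every distribution there are balanced local smoothings of types $\mu_p$.
\end{proposition}

\begin{proof}
Let $Y$ be the subset of $S\times H$, near the center, on which the differentials $(1+h)f\,dx/F_y$ are balanced. The $c$ balancing equations add up to zero. By \eqref{eq:lower}, a component $Y'$ of $Y$ through the center has codimension at most $2g-2-n+c-1$ in $P\times H$. By Lemma~\ref{lem:glue} it carries a deformation $(C',\omega')$ of $(C,\omega)$.

A suitable open subset of $Y'$ is a manifold that maps submersively onto a submanifold $V\subset S$. By Lemma~\ref{lem:rank} the fibers have codimension at least $c-c'$ in $H$. Lemma~\ref{lem:codim} now gives, at a general point,
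$$\sum_q(r_q-1)\leq\sum_qe_q\leq c'-1.$$
On the other hand the incidence graph of $C'$ is connected, so $c'-1\leq\sum_q(r_q-1)$, with equality only for a tree. Thus the graph is a tree, and every $q$ is as in (1), (2) or (3). Case (2) is impossible, since $\omega'$ cannot have a pole at a separating node.

Suppose that case (3) occurs at a point $q\in M_p$ with $r$ branches. We show that $p$ is a star. Let $X_1,\ldots,X_r$ be the closures of the connected components of $C'\setminus q$. They specialize to subcurves $X_1^0,\ldots,X_r^0$ that cover $C$. The intersection number of $X_j$ and $X_k$ in a bidisk $\Delta_{p'}$ is the winding number along the boundary of $\prod(y_a-y_b)$, where $y_a$ and $y_b$ run over their sheets. Hence it equals the local intersection number of $X_j^0$ and $X_k^0$ at $p'$. It is one for $p'=p$ and zero otherwise. So $p$ is an ordinary $r$-fold point, and $C\setminus p$ has $r$ connected components. Each $X_j\cap M_p$ has degree one over the $x$-disk, and $\omega'$ is holomorphic on it. By the argument principle $\omega$ is holomorphic on the corresponding branch at $p$. Thus $p$ is a star, contrary to the hypothesis.

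We conclude that a general $C'$ is smooth and that the $z_i$ are distinct. A general arc in $Y'$ through the center gives the required local smoothings.
\end{proof}

\begin{proposition}
\label{prop:localize}
A distribution is realized if and only if every star $p$ has a local smoothing of type $\mu_p$ whose boundary periods all vanish.
\end{proposition}

\begin{proof}
Each boundary circle at a star separates the nearby smooth curves, so the condition is necessary by Stokes' theorem.

Conversely, normalize $C$ at its stars, and let $X$ be a connected component of the result. Then $\omega|_X$ is a section of $K_X$ with isolated zeros. It has no star, because the cycles of the incidence graph have not changed. Apply Proposition~\ref{prop:nostar}, whose proof is also valid in genus one, to $X$. We use the given $\mu_p$ away from the preimages of the stars, and leave unsplit any zeros at these preimages. The preimages are smooth points of $X$, so the periods around them vanish. Replacing their neighborhoods by the given local smoothings of the stars, we obtain balanced local smoothings for $C$. Now apply Lemma~\ref{lem:glue}.
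\end{proof}

\begin{example}
Let $C$ consist of two elliptic curves meeting at a tacnode $p$, and let $\omega$ be holomorphic and nonzero on each. Then $g=3$, $N_p=4$, and there is no star. Hence $(C,\omega)\in\BHH(4)$ for every choice of the tacnode and of the two differentials. If the curves meet at a node instead, then $(C,\omega)\notin\BHH(2)$, as observed in \cite[Section 3]{Chen}.
\end{example}

\section{Smoothing stars}
\label{sec:stars}

Consider an ordinary $r$-fold point with branches $y=a_i(x)$, on which
$$\omega=c_i\,x^{\kappa_i-1}e^{h_i(x)}dx,\qquad c_i\neq0,\quad h_i(0)=0,\quad 1\leq\kappa_1\leq\cdots\leq\kappa_r.$$
The zero scheme has length $N=\sum\kappa_i+r(r-2)$.

\begin{proposition}
\label{prop:star}
If $N=m_1+m_2$ with $m_1,m_2\geq1$, then this germ has a local smoothing of type $(m_1,m_2)$ whose boundary periods all vanish.
\end{proposition}

The dimension count does not prove this. Keeping the star and sliding one zero along a branch can produce a family of exactly the expected dimension. We construct instead a smoothing that, after magnification, is close to a union of $r-2$ lines and a conic.

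\subsection{An arrangement of lines and a conic}

In the plane with coordinates $U,V$, let $T_{r-1}$ be the conic $UV=1$. Its points at infinity are $\infty_{r-1}$, where $V=0$, and $\infty_r$, where $U=0$. For $1\leq k\leq r-2$ let $T_k$ be the line
$$V+A_k^2U=A_ku_k,\qquad u_k=w_k+w_k^{-1},$$
with point at infinity $\infty_k$. It meets the conic at $V=v_k'=A_kw_k$ and $V=v_k''=A_k/w_k$. For $j<k\leq r-2$ and $\theta=A_j/A_k$, the point $T_j\cap T_k$ has coordinates
\begin{equation}
\label{eq:nodes}
U_{jk}=\frac{u_k-\theta u_j}{A_k(1-\theta^2)},\qquad V_{jk}=\frac{A_j(u_j-\theta u_k)}{1-\theta^2}.
\end{equation}

Put $b_1''=0$. For $k\geq2$ put $b_k''=1$, except that $b_k''=2$ if $k\geq3$ and $\kappa_k=2k-3$. Define $b_k'\geq 0$ by $b_k'+b_k''=\kappa_k+2k-3$. On the components of $T=\bigcup T_k$ consider the differentials
\begin{align*}
\eta_k&=(V-v_k')^{b_k'}(V-v_k'')^{b_k''}\prod_{j<k}(V-V_{jk})^{-2}\,dV\qquad(k\leq r-2),\\
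\eta_{r-1}&=V^{-\kappa_{r-1}-1}\prod_{k\leq r-2}(1-V/v_k')^{-b_k'-2}(1-V/v_k'')^{-b_k''-2}\,dV.
\end{align*}
Suppose that $T$ is nodal. At a node $q\in T_j\cap T_k$ with $j<k$, the orders of $\eta_j$ and $\eta_k$ are $\alpha_q-1$ and $-\alpha_q-1$ for some $\alpha_q\geq1$. For $k\leq r-1$ the order of $\eta_k$ at $\infty_k$ is $-\kappa_k-1$. The order of $\eta_{r-1}$ at $\infty_r$ is $N-\kappa_r-1$.

\begin{lemma}
\label{lem:arrangement}
For $(A_k)$ in a nonempty open set, the equations
$$\Res_{\infty_k}\eta_k=0\qquad(2\leq k\leq r-1)$$
have an isolated solution $(w_1,\ldots,w_{r-2})$ for which $T$ is nodal.
\end{lemma}

\begin{proof}
There is nothing to prove for $r=2$. Take the $A_k$ positive, and let all ratios $A_k/A_{k+1}$ tend to zero. Rescale $V$ by $A_k$ in the $k$-th equation for $k\leq r-2$, and by $A_1$ in the last one. By \eqref{eq:nodes} the equations become holomorphic in the ratios, and in the limit they decouple as follows.

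For $2\leq k\leq r-2$ put $K=2k-3$. The $k$-th limit equation says that the coefficient of $V^K$ in $(V-w_k)^{b_k'}(V-w_k^{-1})^{b_k''}$ vanishes. This means
$$w_k^2=-\frac{\kappa_k}{K}\quad\text{if }b_k''=1,\qquad w_k^2+w_k^{-2}=-\frac{2K}{K-1}\quad\text{if }b_k''=2.$$
The last limit equation says that the coefficient of $V^{\kappa_{r-1}}$ in $(1-V/w_1)^{-b_1'-2}(1-w_1V)^{-2}$ vanishes. Up to a power of $w_1$, this is a polynomial of degree $\kappa_{r-1}$ in $w_1^2$ with all coefficients positive.

So the limit system has an isolated solution with all $w_k^2\neq0,1$. Moreover $u_k\neq0$ for $k\geq3$, and $u_2\neq0$ unless $\kappa_2=1$. An isolated solution of a square holomorphic system persists under small perturbations. For small ratios the points $v_k',v_k''$ are then all distinct. Hence the lines are transverse to the conic, and no two of them meet on it.

If the lines with indices $i<j<k$ were concurrent, then $U_{ij}=U_{ik}$. By \eqref{eq:nodes} these numbers have exact orders of magnitude $1/A_j$ and $1/A_k$, unless $j=2$ and $\kappa_2=1$. In that case the residue equation for $\eta_2$ reads $2V_{12}=A_2u_2$, so $U_{12}=V_{12}/A_2^2=O(A_1/A_2^2)$. Taking $A_1A_{r-2}/A_2^2$ small as well, we again get $U_{12}\neq U_{1k}$. Thus $T$ is nodal. The conclusion is stable under small complex changes of the $A_k$.
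\end{proof}

\subsection{Two zeros at a star}

In the next proof the components of $T$ are rescaled level by level, as in \cite{BCGGM}. The use of the gluing parameters at the nodes to solve an equation in the Jacobian is familiar from the study of double ramification loci (see \cite{HS}).

\begin{proof}[Proof of Proposition~\ref{prop:star}]
\emph{Step 1: reduction to an open set of germs.} Let the distinct slopes $a_i'(0)$ and the nonzero constants $c_i$ vary, keeping the $h_i$ and the higher terms of the $a_i$ fixed. These parameters form a connected manifold. Choose for each $i$ a smooth curve with a holomorphic differential and a point of order $\kappa_i-1$. Identifying neighborhoods of these points with the branches, we realize the germs as stars of compact curves, locally holomorphically in the parameters. By Proposition~\ref{prop:localize} and Section~\ref{subsec:hodge}, the assertion holds on a closed analytic subset. So it suffices to prove it on a nonempty open set.

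We therefore assume that the numbers $A_k$ given by
$$A_k^2=\frac{a_k'(0)-a_{r-1}'(0)}{a_r'(0)-a_k'(0)}$$
are as in Lemma~\ref{lem:arrangement}. For fixed such slopes we prove the assertion when all ratios $d_i=c_{i+1}/c_i$ are small. It then follows for all $c_i$, and hence for all slopes.

\emph{Step 2: the curves.} Put $x=\sigma X$, $y=\sigma Y$, and $\ell_i=Y-a_i(\sigma X)/\sigma$. At $\sigma=0$ we use the coordinates $V=\ell_{r-1}$ and $U=\ell_r$, so that $(1+A_k^2)\ell_k=V+A_k^2U$. Let $T$ be the arrangement given by Lemma~\ref{lem:arrangement}, and let $w=(w_k)$ vary near the solution found there.

For each node $q$ of $T$ choose a polynomial $P_q(X,Y)$ of degree less than $r$ that vanishes at all other nodes but not at $q$. One can take the product of the equations of the components not containing $q$, times a linear function if $q$ is on the conic. Define
$$G=(\ell_{r-1}\ell_r-1)\prod_{k\leq r-2}\Big(\ell_k-\frac{A_ku_k}{1+A_k^2}\Big)+\sum_q\theta_qP_q.$$
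Then $F=\sigma^rG(x/\sigma,y/\sigma)$ is holomorphic, and equals $\prod(y-a_i(x))$ at $\sigma=0$. Near a node $q\in T_j\cap T_k$ with $j<k$, the curve $G=0$ has the form $\xi_q\zeta_q=t_q$, where $\xi_q$ is a coordinate on $T_j$. By the choice of the $P_q$, we may use the $t_q$ as parameters in place of the $\theta_q$.

By Rouch\'e's theorem there is an $R$, independent of the parameters, such that the part of the curve with $|X|>R$ consists of $r$ disjoint sheets over the $X$-line, one near each $\ell_i=0$. Take the part with $|X|<2R$, and attach a disk $\{R<|X|\leq\infty\}$ to each sheet. This gives an auxiliary family of compact nodal curves, whose central fiber is the projective closure $\overline T$ of $T$.

\emph{Step 3: the differentials.} The coefficient of $z^{N-\kappa_r}$ in $(z-1)^{m_1}(z-\lambda)^{m_2}$ is, up to sign,
$$Q(\lambda)=\sum_j\binom{m_1}{\kappa_r-j}\binom{m_2}{j}\lambda^j.$$
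Since $0<\kappa_r<N$, this polynomial has at least two nonzero terms, and they are positive. So it has a root different from $0$ and $1$. Let $\lambda$ vary near this root.

Let $\alpha$ be a common multiple of the $\alpha_q$. Introduce small parameters $s,\epsilon,\tau_1,\ldots,\tau_{r-2}$ and parameters $\gamma_q\in\bbC^*$, and put
$$\sigma=s\epsilon,\qquad t_q=\gamma_q(\tau_j\cdots\tau_{k-1})^{\alpha/\alpha_q},\qquad\Lambda_k=(\tau_1\cdots\tau_{k-1})^{\alpha}.$$
Near $q\in T_j\cap T_k$ we then have
\begin{equation}
\label{eq:node}
\Lambda_j\,\xi_q^{\alpha_q}\,\frac{d\xi_q}{\xi_q}=-\gamma_q^{\alpha_q}\Lambda_k\,\zeta_q^{-\alpha_q}\,\frac{d\zeta_q}{\zeta_q}.
\end{equation}
Define a line bundle $\calL$ on the auxiliary family as follows. On $|X|<2R$ it is the subsheaf of the relative dualizing sheaf $K$ that equals $\Lambda_kK$ near the smooth points of $T$ on $T_k$, and is generated by \eqref{eq:node} near $q$. We extend it over the $i$-th disk by declaring the following form on $R<|X|<2R$ to be a generator:
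\begin{align*}
\phi_i&=\Lambda_i\,e^{h_i(\sigma X)}X^{\kappa_i-1}dX\qquad(i<r),\\
\phi_r&=\Lambda_{r-1}\,e^{h_r(\sigma X)}(\epsilon X-1)^{m_1}(\epsilon X-\lambda)^{m_2}X^{\kappa_r-1-N}dX.
\end{align*}

At $s=\epsilon=\tau=0$, the orders listed before Lemma~\ref{lem:arrangement} show that $\eta_k$ gives a trivialization of $\calL$ on the $k$-th component of $\overline T$. By \eqref{eq:node}, the two trivializations at $q$ differ by a nonzero constant times $\gamma_q^{\alpha_q}$. The group $\Pic^0(\overline T)$ is the quotient of the torus of gluing constants by the rescalings of the components. So the class of $\calL$, as a function of $\gamma$, is a surjective submersion onto $\Pic^0(\overline T)$.

The relative $\Pic^0$ is smooth over the base. By the implicit function theorem we can therefore choose $\gamma$ as a holomorphic function of $(s,\epsilon,\tau,w,\lambda)$ so that $\calL$ is trivial on every fiber. Let $\Omega$ be a nowhere vanishing section. On the $i$-th disk we have $\Omega=g_i\phi_i$, where $g_i$ is a holomorphic unit in $1/X$ and the parameters. Let $g_i^0$ be its value at $X=\infty$.

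The formula $\Omega=g_i(1/X)\phi_i$ continues $\Omega$ as a differential along the whole $i$-th sheet of the curve $F=0$. If $s$, $\epsilon$ and all $\tau_k$ are nonzero, this curve is smooth and $\Omega$ is holomorphic on it. Its only zeros are at $x=s$ and $x=\lambda s$ on the last sheet, and they have orders $m_1$ and $m_2$.

\emph{Step 4: the periods.} For $i<r$ the period of $\Omega$ on the $i$-th sheet is $\Lambda_i\rho_i$, where
$$\rho_i=\int_{|X|=3R/2}g_i(1/X)\,e^{h_i(\sigma X)}X^{\kappa_i-1}dX.$$
Substituting $z=\epsilon X$, the period on the last sheet is $\Lambda_{r-1}\epsilon^{N-\kappa_r}\rho_r$, where
$$\rho_r=\int_{|z|=1}g_r(\epsilon/z)\,e^{h_r(sz)}(z-1)^{m_1}(z-\lambda)^{m_2}z^{\kappa_r-1-N}dz.$$
All $\rho_i$ are holomorphic in the parameters. At $s=\epsilon=\tau=0$, the function $\rho_i$ is a unit times $\Res_{\infty_i}\eta_i$ for $i<r$, and $\rho_r$ is a unit times $Q(\lambda)$. We impose
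\begin{equation}
\label{eq:periods}
\rho_2=\cdots=\rho_r=0.
\end{equation}
The first period then vanishes as well, because the periods add up to zero.

\emph{Step 5: the limit.} In the coordinate $x$, on the $i$-th sheet we have
\begin{equation}
\label{eq:sheet}
\Omega=E_i\,\frac{g_i(\sigma/x)}{g_i^0}\,x^{\kappa_i-1}e^{h_i(x)}dx,
\end{equation}
with the extra factor $(1-s/x)^{m_1}(1-\lambda s/x)^{m_2}$ for $i=r$. Here $E_i=g_i^0\Lambda_i\sigma^{-\kappa_i}$ for $i<r$, and $E_r=g_r^0\Lambda_{r-1}\epsilon^N\sigma^{-\kappa_r}$. We require $E_{i+1}/E_i=d_i$, that is,
\begin{equation}
\label{eq:match}
\begin{aligned}
g_{i+1}^0\,\tau_i^\alpha&=d_i\,g_i^0\,(s\epsilon)^{\kappa_{i+1}-\kappa_i}\qquad(i\leq r-2),\\
g_r^0\,\epsilon^{N-\kappa_r+\kappa_{r-1}}&=d_{r-1}\,g_{r-1}^0\,s^{\kappa_r-\kappa_{r-1}}.
\end{aligned}
\end{equation}
Together, \eqref{eq:periods} and \eqref{eq:match} are $2r-2$ holomorphic equations in the $2r-2$ unknowns $(w,\lambda,\tau,\epsilon)$, depending on $(s,d)$. At $(s,d)=0$ they force $\tau=\epsilon=0$, so by Lemma~\ref{lem:arrangement} our base point is an isolated solution. Hence the solution set is finite and surjective over a neighborhood of the origin in the $(s,d)$-space.

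Fix a small $d$ with all $d_i\neq0$. The solutions form a curve that is finite over the $s$-disk. Parameterize one of its branches over $s=0$ by $t$. For $t\neq0$ we have $s\neq0$, and \eqref{eq:match} gives $\epsilon\neq0$ and $\tau_i\neq0$. By \eqref{eq:sheet}, the form $(c_1/E_1)\Omega$ extends holomorphically over the points of the central fiber with $x\neq0$, where it equals $\omega$. The total space is a hypersurface in $\bbC^3$ with at most an isolated singularity, so it is normal. The form therefore extends to a section of the relative dualizing sheaf. This is the required local smoothing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Section~\ref{subsec:hodge} we may merge entries and assume that each star receives exactly two. Now apply Propositions~\ref{prop:localize} and~\ref{prop:star}.
\end{proof}

\subsection{One zero at a star}

\begin{proof}[Proof of Theorem~\ref{thm:star}]
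(i) A smoothing of the node has the form $xy=\tau(t)$. If the period vanishes, then $\omega_t=d\psi_t$, where $\psi_t=u(x,t)+v(y,t)$ and $u(0,t)=v(0,t)=0$. The function $\psi_0$ vanishes to orders $\kappa_1$ and $\kappa_2$ on the two branches. Let $z_t$ be a zero of $\omega_t$ tending to the node. By the argument principle, $\psi_t-\psi_t(z_t)$ has $\kappa_1+\kappa_2=N$ zeros on the annulus. So $\omega_t$ vanishes to order at most $N-1$ at $z_t$.

(ii) Let $\delta=\binom r2$. Let $L\subset\bbE$ be the locus near $(C,\omega)$ where $p$ remains an $r$-fold point and the differential keeps the orders $\kappa_i-1$ on its branches. Keeping the $r$-fold point imposes at most $\binom{r+1}2-2=\delta+r-2$ conditions. The differentials that are holomorphic on its branches form a subbundle of corank $\delta-r+1$, since the normalization at $p$ has $r$ connected components. The vanishing orders impose at most $\sum(\kappa_i-1)=N-2\delta$ further conditions. Hence $\codim L\leq N-1$.

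Let $Z\subset\bbE$ be the locus of differentials on smooth curves with a zero of order at least $N$. It has codimension $N-1$, so $\overline Z\setminus Z$ has codimension at least $N$. Therefore $L$ contains an arc through $(C,\omega)$ whose other points are outside $\overline Z$. At those points the star has no local smoothing of type $(N)$ with vanishing periods. Otherwise Propositions~\ref{prop:localize} and~\ref{prop:star} would realize a distribution containing the entry $N$.

Finally, use Lemma~\ref{lem:glue} to glue this family of germs at $p$ to the constant families at the other points of $\Sigma$. By Proposition~\ref{prop:localize}, the resulting deformation has the stated property.

(iii) Consider
$$x^r=y^r+ty,\qquad\omega_t=y^{r-1}\frac{dy}{x^{r-1}}.$$
For $t=0$ this is an ordinary $r$-fold point with $\omega_0=dx$ on each branch. For $t\neq0$ the curve is smooth, and the only zero of $\omega_t$ is the origin, of order $r(r-1)=N$. Near a boundary circle $\omega_t=\zeta(1+ty^{1-r})^{(1-r)/r}dy$ with $\zeta^r=1$. For $r\geq3$ this series has no term in $y^{-1}$, so the periods vanish. Join $r$ elliptic curves along this germ, as in Step 1 above. By Proposition~\ref{prop:localize} the result lies in $\BHH(2g-2)$, where $2g-2=r(r-1)$.
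\end{proof}

Corollary~\ref{cor:main} follows from Theorem~\ref{thm:main} and Theorem~\ref{thm:star}(i).

\section{Degenerations of canonical divisors}
\label{sec:canonical}

We use the notation of Theorem~\ref{thm:pointed}. Note that $K_C|_{C_i}=K_{C_i}(W)$. Near a point of $W$ we write $F_i$ for an equation of $C_i$.

\begin{proof}[Proof of Theorem~\ref{thm:pointed}, the ``only if'' part]
Let $\pi\colon\mathcal X\to\Delta$ be a smoothing into $\calP(\mu)$ over a disk, with sections $Z_j$. The surface $\mathcal X$ is Gorenstein with isolated singularities, hence normal. The line bundle $\calL=K_{\mathcal X/\Delta}(-\sum m_jZ_j)$ is trivial on the smooth fibers, so $\pi_*\calL$ is free of rank one. A generator $\phi$ does not vanish identically on $C$, and has no zeros on nearby fibers. After interchanging the components if necessary, its divisor is $kC_2$ with $k\geq0$. If $k=0$, then (a) holds.

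If $k>0$, then $\psi=t^k/\phi$ is a section of $\calL^{-1}$ with divisor $kC_1$. On $C$, the sections $\phi$ and $\psi$ define sections of
$$\calL|_{C_1}(-W)=K_{C_1}(-D_1)\quad\text{and}\quad\calL^{-1}|_{C_2}(-W)=K_{C_2}^{-1}(D_2-2W)$$
with no zeros outside $W$. Their divisors $A_1$ and $A_2$ satisfy the two linear equivalences in (b).

Trivialize $\calL$ near $p\in W$, and let $w,a_1,a_2$ be the lengths of $W,A_1,A_2$ at $p$. On a nearby fiber, the total winding number of $\phi$ is $w+a_1$ along the boundary circles on $C_1$, and $-(w+a_2)$ along those on $C_2$. Since $\phi$ has no zeros on this fiber, $a_1=a_2$.

Finally regard $\phi$ as a family of meromorphic differentials. On $C_2\setminus W$ the family $t^{-k}\phi$ tends to a differential $\eta_2$ with divisor $D_2-A_2-2W$. In a nearby fiber, the circles on $C_2$ around the points of $W$ bound a subsurface whose marked points are those of $C_1$. If $D_1\geq0$, it contains no pole. By Stokes' theorem the residues of $\eta_2$ over $W$ then add up to zero.
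\end{proof}

For the converse we use the following observation. Suppose that a meromorphic differential $\eta$ on $C_2$ is not a section of $K_{C_2}$ at $p$. By the description of $K_{C_2}$ in terms of residues, there is a polynomial $h$ such that $h\eta$ has nonzero total residue over $p$. Given one-parameter local deformations, we can therefore balance them on $C_2$ by multiplying the differential near $p$ by a unit $1+\epsilon(t)h$ with $\epsilon(0)=0$.

\begin{proof}[Proof of Theorem~\ref{thm:pointed}, the ``if'' part]
In both cases we keep the germs at the marked points constant.

In case (a), let $\eta$ have divisor $D_1+D_2$. Choose local smoothings without zeros at all singular points. At a point of $W$ the form $\eta|_{C_2}$ generates $K_{C_2}(W)$, so we can balance on $C_2$. The sum of all boundary periods is zero, so the local deformations are also balanced on $C_1$. Lemma~\ref{lem:glue} gives a smoothing into $\calP(\mu)$.

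In case (b), let $\eta_1$ and $\eta_2$ be the two differentials. Near $p\in W$ write
$$\eta_1=\frac{f_1\,dx}{\partial_yF_1},\qquad\eta_2=\frac{dx}{f_2\,F_1^2\,\partial_yF_2},$$
where $f_i$ is an equation of $A_i$. Let $a$ be the common length of $A_1$ and $A_2$ at $p$. By Corollary~\ref{cor:local}, each $(F_i,f_i)$ has a local smoothing with a single zero of order $a$, or with no zero if $a=0$. After translations depending on $t$, both zeros are at the origin.

The group $\mathrm{GL}_2(\bbC)$ acts transitively on $\bbC^2\setminus0$ and on the directions at the origin. So a general element near the identity moves the second smooth curve to one that is transverse to the first. Restricting to a general arc through $(0,\mathrm{id})$ in the product of the $t$-disk with $\mathrm{GL}_2(\bbC)$, we may assume that the two curves are transverse for all $t\neq0$. Deform $C$ by $F_{1,t}F_{2,t}$, and deform the $\eta_i$ by the formulas above. If $a>0$, their orders at the origin are $a$ and $-a-2$. At all other nodes the orders are $0$ and $-2$.

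At the singular points outside $W$ choose local smoothings without zeros. These deformations are balanced on $C_1$, because $\eta_1$ is deformed as a section of the dualizing sheaf. We balance them on $C_2$ by the observation above. The total residue of $\eta_2$ at the nodes is then independent of $t$, since its residues at the marked points are constant.

Lemma~\ref{lem:glue} gives a deformation of $(C,z_1,\ldots,z_n)$ whose other fibers are stable pointed curves satisfying the hypotheses of Section~\ref{subsec:twisted}. They lie in $\BPP(\mu)$, and hence so does their limit.
\end{proof}

\begin{example}
Let $\mu$ be holomorphic. Let $C_1$ and $C_2$ be smooth of genera $g_1$ and $g_2$, meeting at a single point $q$ with contact order $k$. Put $o_i=2g_i-2-\deg D_i$, so that $o_1+o_2=-2k$. If one of the $o_i$ is nonnegative, then the pointed curve lies in $\BPP(\mu)$ if and only if
$$D_i+o_iq\sim K_{C_i}\qquad(i=1,2).$$
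For $k=1$ this is the criterion of \cite[Theorem 1.2]{Chen}. If both $o_i$ are negative, then only (a) can hold, and it forces $o_1=o_2=-k$.
\end{example}

\section{A curve with a non-planar singularity}
\label{sec:space}

In three variables there are complete intersection schemes that are not limits of curvilinear schemes supported at one point. This phenomenon is due to Granger (\cite{Granger}) and Iarrobino (\cite{Iarrobino}). We include a dimension count and apply it to differentials.

\begin{proposition}
\label{prop:space}
There is an irreducible complete intersection curve $C\subset\mathbb P^3$ with one singular point $p$, and a differential $\omega\in H^0(C,K_C)$ with $N_p=64$ and all other zeros simple, such that $(C,\omega)\notin\BHH(64,1,\ldots,1)$.
\end{proposition}

\begin{proof}
Let $\fm$ be the maximal ideal of the origin $p\in\bbC^3$. Consider the ideals $I$ generated by three elements of $\fm^4$ whose quartic terms form a regular sequence. They have colength $64$ and contain $\fm^{10}$, so they depend only on the generators modulo $\fm^{11}$. The triples that generate a given $I$ lie in $(I/\fm^{11})^3$. Hence these ideals form a family of dimension at least
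$$3\dim\fm^4/I=3(64-20)=132.$$
The curvilinear subschemes of length $64$ supported at $p$ form a family of dimension $2\cdot63=126$. So one of our ideals defines a scheme $Z$ that is not a limit of them.

Let $C$ be the intersection of two general surfaces of large degree $d$ containing $Z$. Let $\omega$ be the section of $K_C=\OO_C(2d-4)$ given by a general form vanishing on $Z$. By Bertini's theorem, $C$ is irreducible and smooth away from $p$, and the zeros of $\omega$ away from $p$ are simple. The three forms generate $I$ at $p$, so the zero scheme of $\omega$ at $p$ is $Z$.

In a smoothing into $\HH(64,1,\ldots,1)$, the zero of order $64$ would tend to $p$. Embed the family near $p$ in $\bbC^3$, and translate this zero to the origin. The zero schemes then form a flat family of curvilinear schemes supported at $p$ with limit $Z$, a contradiction.
\end{proof}

\end{document}
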